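\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Fermat curves and the Hasse principle: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kraus proved that, for each odd prime $p$, the Hasse principle fails for
infinitely many $\Q$-isomorphism classes of curves $ax^p+by^p+cz^p=0$.
We give a short proof that treats all $p\geq 3$ at once. It is a
pigeonhole argument in the field $\Q(\sqrt[p]{p})$, and it uses nothing
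about the class group except its finiteness.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. By a Fermat curve of exponent $p$ over $\Q$ we
mean a projective plane curve
\[
ax^p+by^p+cz^p=0,\qquad a,b,c\in\Q^*.
\]
Such a curve always has real points. It is therefore a counterexample to
the Hasse principle exactly when it has a point over every $\Q_\ell$ and
none over $\Q$. The classical instance is Selmer's cubic
$3x^3+4y^3+5z^3=0$ (\cite{Selmer}).

We give a new proof of the following theorem of Kraus (\cite{Kraus2025}).

\begin{theorem}\label{T:main}
For every prime $p\geq 3$, the Fermat curves of exponent $p$ over $\Q$
that are counterexamples to the Hasse principle fall into infinitely many
$\Q$-isomorphism classes.
\end{theorem}

For $p\geq 5$, Halberstadt and Kraus had deduced this from the $abc$
conjecture (\cite{HK}, Prop.~5.1). Building on a descent of Cohen
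(\cite{Cohen}, \S6.4), Kraus then gave a criterion in terms of the class
group of a field $\Q(\sqrt[p]{r})$ and checked it numerically for
$p\leq 19$ (\cite{Kraus2016}; for $p\geq 11$ the computations assumed GRH).

The proof in \cite{Kraus2025}, the only unconditional one for all $p$ that
we know of, verifies this criterion for $p\geq 5$. It uses a theorem of
Iimura (\cite{Iimura}) to make the class number divisible by $p$, and then
shows that a certain set of primes has density greater than $1/p$. The
curves are distinguished by Galois cohomology and the determination of
their automorphism group. The case $p=3$ rests on a separate class group
computation in \cite{Kraus2016}.

None of these steps is needed here. We consider the curves
\begin{equation}\label{E:curve}
C_b:\quad x^p+py^p=bz^p
\end{equation}
with $b=mq$, where $m$ is a fixed product of $n$ primes and $q$ is a
variable prime. A rational point gives an element $x+y\sqrt[p]{p}$ of the
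field $K=\Q(\sqrt[p]{p})$. Each prime factor of $m$ imposes a $p$-th power
residue condition on this element. The units and ideal classes of $K$
leave only a bounded amount of freedom to meet these conditions, so for
large $n$ they fail for a whole ray class of primes
(Theorem~\ref{T:criterion} and Lemma~\ref{L:primes}). The curves are
distinguished by counting $q$-adic discs (Proposition~\ref{P:iso} of the
Appendix). Apart from basic algebraic number theory, we quote only the
Hasse--Weil bound and Dirichlet's theorem on primes, for $\Z$ and for $K$.

Several ingredients are borrowed. The factorization of $x+y\sqrt[p]{p}$ is
the descent used in \cite{Selmer}, \cite{Cohen} and \cite{Kraus2016}. For
$p=3$, residue conditions at primes dividing a coefficient go back to
\cite{Selmer}. Taking primes congruent to $-1$ modulo a large integer, to
secure local points, comes from \cite{Kraus2025}. The disc count is Serre's
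invariant (\cite{Serre}). What we add is to let the number of residue
conditions grow while the field stays fixed. The price is a composite
coefficient $b$, whereas for $p\geq 5$ the curves of \cite{Kraus2025} have
coefficients $1,q,r$ with $q$ and $r$ prime.

Throughout, $p\geq 3$ is a fixed prime.

\section{Admissible integers}\label{S:local}

Put $N=(p^4)!$. Call a positive integer \emph{admissible} if it is a
product of distinct primes, each congruent to $-1$ modulo $N$.

If $s$ is such a prime, then $p\nmid s(s-1)$. Together with Hensel's lemma,
this gives:
\begin{equation}\label{E:bij}
u\mapsto u^p \ \text{ is a bijection of }\F_s
\text{ and an analytic automorphism of }\Z_s^*.
\end{equation}

\begin{lemma}\label{L:local}
If $b$ is admissible, then $C_b(\Q_\ell)\neq\emptyset$ for every prime
$\ell$.
\end{lemma}

\begin{proof}
Suppose $\ell\leq p^4$. We have $b\equiv\pm1\pmod N$, and both $\ell$ and
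$p^3$ divide $N$. By Hensel's lemma, $b=w^p$ for some $w\in\Q_\ell$, which
gives the point $[w,0,1]$.

Suppose $\ell\mid b$. By \eqref{E:bij}, $p=w^p$ for some $w\in\Q_\ell$,
which gives the point $[-w,1,0]$.

In the remaining case, $\ell>p^4$ and $C_b$ is smooth modulo $\ell$, of
genus $(p-1)(p-2)/2$. The Hasse--Weil bound (\cite{Weil}) gives
\[
|C_b(\F_\ell)|\geq \ell+1-(p-1)(p-2)\sqrt{\ell}>0,
\]
and Hensel's lemma lifts any of these points to $\Q_\ell$.
\end{proof}

\section{Descent and counterexamples to the Hasse principle}\label{S:descent}

Put $\theta=\sqrt[p]{p}$ and $K=\Q(\theta)$. The polynomial $X^p-p$ is
Eisenstein at $p$, and its discriminant is a power of $p$ up to sign. Hence
the ring of integers of $K$ is $O_K=\Z[\theta]$.

\subsection{The residue conditions}
Let $s\equiv-1\pmod N$ be prime. By \eqref{E:bij}, the polynomial $X^p-p$
has exactly one root $t_s$ in $\F_s$. So $O_K$ has exactly one ideal of
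norm $s$, which we call $\fp_s$.

The root $t_s$ is simple, so $X^p-p$ has another irreducible factor modulo
$s$. Fix one, let $\fn_s$ be the corresponding prime ideal above $s$, and
put $k_s=O_K/\fn_s$. In the finite field $k_s$, the elements $\theta$ and
$t_s$ are distinct and have the same nonzero $p$-th power. The $p$-th power
map on $k_s^*$ thus has a kernel of order $p$, and
\begin{equation}\label{E:index}
|k_s^*/k_s^{*p}|=p.
\end{equation}

\begin{lemma}\label{L:descent}
Let $b$ be admissible, and suppose that $C_b(\Q)\neq\emptyset$. Then there
is a nonzero $\alpha\in O_K$ with the following properties.
\begin{itemize}
\item[1)] We have $\alpha O_K=\fa^p\prod_{s\mid b}\fp_s$ for some ideal
$\fa$.
\item[2)] For every prime $s\mid b$, the image of $\alpha$ in $k_s$ lies in
$(\theta-t_s)\,k_s^{*p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a solution of \eqref{E:curve} in integers with $\gcd(x,y,z)=1$. As $b$
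is squarefree, $\gcd(x,y)=1$. Put $\alpha=x+\theta y$. It is nonzero, and
its norm is $x^p+py^p=bz^p$.

Let $\fl$ be a prime ideal dividing $\alpha$, above the prime $\ell$. Then
$\ell\nmid y$, since otherwise $\ell$ would also divide $x$. Hence $\fl$ is
the kernel of the homomorphism $\Z[\theta]\to\F_\ell$ sending $\theta$ to
$-x/y$. So $\fl$ has norm $\ell$, and it is the only prime ideal above
$\ell$ that divides $\alpha$. Taking norms, we find that its exponent in
$\alpha$ is $v_\ell(b)+p\,v_\ell(z)$. Every prime $s\mid b$ divides the
norm of $\alpha$, so it occurs as such an $\ell$, and then $\fl=\fp_s$.
This proves 1).

For $s\mid b$ we have just seen that $s\nmid y$ and that $-x/y=t_s$ in
$\F_s$. Thus $\alpha=y(\theta-t_s)$ in $k_s$. By \eqref{E:bij}, $y$ is a
$p$-th power in $\F_s^*$. This proves 2).
\end{proof}

\subsection{The pigeonhole argument}
Consider the group
\[
V=\{\varepsilon\in K^* : \varepsilon O_K=\fa^p
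\text{ for some fractional ideal }\fa\}\,/\,K^{*p}.
\]
It is finite. Indeed, $\varepsilon\mapsto[\fa]$ maps $V$ to the finite
class group of $K$. The kernel is a quotient of $O_K^*/O_K^{*p}$, which is
finite because $O_K^*$ is finitely generated.

Let $m=s_1\cdots s_n$ be an admissible integer with $n$ prime factors, and
put
\[
\fn=\fn_{s_1}\cdots\fn_{s_n},\qquad
G=\prod_{i=1}^n k_{s_i}^*/k_{s_i}^{*p}.
\]
By \eqref{E:index}, $|G|=p^n$. An element of $K^*$ is \emph{prime to $\fn$}
if its valuation at each $\fn_{s_i}$ is zero. Reduction defines a
homomorphism $\rho$ from the group of these elements to $G$.

For $g\in G$, let $Q_g$ be the set of primes $q\equiv-1\pmod N$, not
dividing $m$, such that $\fp_q$ has a generator $\beta$ with
$\rho(\beta)=g$.

\begin{theorem}\label{T:criterion}
Suppose that
\begin{equation}\label{E:large}
p^n>|V|.
\end{equation}
Then there is a $g\in G$ such that, for every $q\in Q_g$, the curve
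$C_{mq}$ is a counterexample to the Hasse principle.
\end{theorem}

\begin{proof}
The integers $mq$ are admissible, so all these curves have points
everywhere locally (Lemma~\ref{L:local}). If the assertion is false, then
for each $g\in G$ there is a $q_g\in Q_g$ with $C_{mq_g}(\Q)\neq\emptyset$.
Let $\alpha_g$ be the element given by Lemma~\ref{L:descent} for $b=mq_g$.
Let $\beta_g$ be a generator of $\fp_{q_g}$ with $\rho(\beta_g)=g$.

The quotient $\gamma_g=\alpha_g/\beta_g$ is prime to $\fn$, and
Lemma~\ref{L:descent} gives
\[
\gamma_gO_K=\fa_g^p\,\fp_{s_1}\cdots\fp_{s_n},\qquad
\rho(\gamma_g)=\tau g^{-1}.
\]
Here $\fa_g$ is an ideal, and $\tau=(\theta-t_{s_i})_{i}\in G$ does not
depend on $g$. Writing $1$ for the identity of $G$, put
$\varepsilon_g=\gamma_1/\gamma_g$. Then $\varepsilon_g$ defines an element
of $V$, and $\rho(\varepsilon_g)=g$.

Since $|G|>|V|$, there are $g\neq g'$ in $G$ and $\delta\in K^*$ with
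$\varepsilon_g=\varepsilon_{g'}\delta^p$. This equation shows that $\delta$
is prime to $\fn$. Applying $\rho$ gives $g=g'\rho(\delta)^p=g'$, a
contradiction.
\end{proof}

\section{Choice of $m$ and $q$ -- End of the proof}\label{S:end}

\subsection{The integer $m$}
The group $V$ depends only on $p$, so we may fix an $n$ satisfying
\eqref{E:large}. By Dirichlet's theorem there are $n$ distinct primes
congruent to $-1$ modulo $N$. Let $m$ be their product.

\subsection{The primes $q$}
We use Dirichlet's theorem for $K$ in the following form.

\begin{quote}
\emph{Let $\ff$ be a nonzero ideal of $O_K$, and let $a\in O_K$ be prime to
$\ff$. Then infinitely many ideals of prime norm have a totally positive
generator $\beta\equiv a\pmod{\ff}$.}
\end{quote}

To obtain this from the usual statement, add to $a$ a large positive
integer lying in $\ff$, so that $a$ becomes totally positive. The prime
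ideals in the narrow ray class of $aO_K$ modulo $\ff$ have positive
Dirichlet density (\cite{Neukirch}, Ch.~VII, Theorem~13.2), and those of
residue degree greater than $1$ have density zero.

\begin{lemma}\label{L:primes}
For every $g\in G$, the set $Q_g$ is infinite.
\end{lemma}

\begin{proof}
The ideals $NO_K$ and $\fn$ are coprime. By the Chinese remainder theorem
there is an $a\in O_K$, prime to $\fn$, with $a\equiv-1\pmod{NO_K}$ and
$\rho(a)=g$. Apply the statement above with $\ff=N\fn$. Each resulting
$\beta$ satisfies $\rho(\beta)=g$. Its norm is positive, hence is a prime
$q$, and $q\equiv(-1)^p=-1\pmod N$. In particular $\beta O_K=\fp_q$, so
distinct ideals give distinct primes $q$. All of these primes that do not
divide $m$ belong to $Q_g$.
\end{proof}

\subsection{End of the proof}
Take $g$ as in Theorem~\ref{T:criterion}. The curves $C_{mq}$ with
$q\in Q_g$ are counterexamples to the Hasse principle. There are infinitely
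many such $q$ by Lemma~\ref{L:primes}, and no two of the curves are
$\Q$-isomorphic by Proposition~\ref{P:iso} below. This proves
Theorem~\ref{T:main}. \qed

\begin{remark}
The argument also gives Theorem~\ref{T:main} for every odd exponent
$e\geq3$. Let $p$ be a prime factor of $e$, and take $N=(e^4)!$. The proofs
of Lemma~\ref{L:local} and Proposition~\ref{P:iso} apply to the curves
$x^e+py^e=bz^e$, with $e$-th powers in place of $p$-th powers. Such a curve
maps to $C_b$, and Sections~\ref{S:descent} and~\ref{S:end} are unaffected
by the larger value of $N$.
\end{remark}

\section{Appendix}

It remains to distinguish the curves.

\begin{proposition}\label{P:iso}
If $b$ and $b'$ are distinct admissible integers, then $C_b$ and $C_{b'}$
are not $\Q$-isomorphic.
\end{proposition}

We use the following observation of Serre (\cite{Serre}), whose short proof
we include.

\begin{lemma}\label{L:Serre}
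Let $q$ be a prime. If a disjoint union of $d$ copies of $\Z_q$ is
isomorphic, as a $q$-adic analytic manifold, to a disjoint union of $d'$
copies, then $d\equiv d'\pmod{q-1}$.
\end{lemma}

\begin{proof}
The derivative of an isomorphism vanishes nowhere. By the inverse function
theorem and compactness, for large $j$ the isomorphism maps each of the
$dq^j$ discs of radius $q^{-j}$ onto a disc. Give each copy of $\Z_q$ the
Haar measure of mass $1$. Adding the measures of the image discs expresses
$d'$ as a sum of $dq^j$ integral powers of $q$. Clearing denominators and
reducing modulo $q-1$ gives $d'\equiv d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:iso}]
We may assume that some prime $q$ divides $b$ but not $b'$.

Write a point of $C_b(\Q_q)$ with coordinates in $\Z_q$, not all divisible
by $q$. Then $y$ is a unit: otherwise $q$ would divide $x$, and then also
$z$, because $v_q(b)=1$. So we can take $y=1$. For every $z\in\Z_q$, the
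element $bz^p-p$ is a unit. By \eqref{E:bij} it has a unique $p$-th root
$x$, which depends analytically on $z$. Hence $C_b(\Q_q)$ is isomorphic to
one copy of $\Z_q$.

The curve $C_{b'}$ is smooth modulo $q$. By \eqref{E:bij}, the map
$[x,y,z]\mapsto[x^p,y^p,z^p]$ is a bijection from $C_{b'}(\F_q)$ to the
$q+1$ points of a projective line. By Hensel's lemma, the $\Q_q$-points
reducing to a given point of $C_{b'}(\F_q)$ form a disc. Hence
$C_{b'}(\Q_q)$ is isomorphic to a disjoint union of $q+1$ copies of $\Z_q$.

If the two curves were isomorphic, Lemma~\ref{L:Serre} would give
$q+1\equiv1\pmod{q-1}$, that is, $q=2$. This is impossible, since
$q\geq N-1$.
\end{proof}

\end{document}
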